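# A Time Optimal Algorithm to Compute the Complete Discrete Medial Axis in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**—The discrete medial axis of a binary shape is the set of centers of its maximal Euclidean digital balls. A reversible subset of it is known to be computable in linear time, whereas the whole set is extracted with inclusion tests whose number grows with the radii. We give a deterministic algorithm that computes the whole discrete medial axis of an image with $n^d$ grid points in time $O(n^d)$, for every fixed dimension $d$. No bound on the radii and no precomputed table are assumed.

## 1 INTRODUCTION

The medial axis describes a shape by its maximal inscribed balls [1]. On the integer grid, the largest inscribed ball at each point is given by the squared distance transformation, which takes linear time in any fixed dimension [2], [3]. To obtain the discrete medial axis (DMA), one must decide which of these balls are contained in another. This is an arithmetic question, since one digital ball can contain another when the corresponding continuous balls are not nested.

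Existing methods fall into two categories. Exact methods compare balls directly [4] or through lookup tables [5], [6], at a cost per point that grows with the thickness of the shape. Linear time methods return a different set: the reduced medial axis of Coeurjolly and Montanvert [7], or the integer medial axis of Hesselink and Roerdink [3].

In this paper, we show that the DMA itself can be computed in linear time. Theorem 1 of [7] states that a reversible *subset* of the DMA can be extracted in time $O(n^d)$. We obtain *all* maximal balls within the same bound. To our knowledge, this was not known even for $d=2$.

In Section 2, we reduce the maximality of one ball to a few farthest point queries in a digital ball. In Section 3, a constant time test discards all but $O(n^dr^{-\delta})$ of the balls of radius about $r$. Section 4 estimates the fluctuations of the number of grid points in small pieces of thin spherical shells. In Section 5, we use this estimate to answer the farthest point queries and prove the main theorem. Section 6 discusses its scope.

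## 2 MAXIMAL BALLS AND INTEGER PROGRAMMING

### 2.1 Definitions and State-of-the-Art

The dimension $d\ge2$ is fixed, and implied constants may depend on it. Running times refer to the unit-cost RAM, with integer division on $O(\log n)$-bit numbers. A shape is a set $P\subseteq\{0,\dots,n-1\}^d$, and its background is $\bar P=\mathbb Z^d\setminus P$. Let $b(p)$ be a background point nearest to $p$, and put
$$q(p)=|p-b(p)|^2,\qquad B(p)=\{x\in\mathbb Z^d:|x-p|^2<q(p)\}.$$
The maps $q$ and $b$ are computed in time $O(n^d)$ [2], [3].

**Definition 1 (Discrete medial axis).** *A point $p\in P$ belongs to the DMA if there is no grid point $p'\ne p$ with $B(p)\subseteq B(p')$.*

A digital ball determines its center, so these are exactly the centers of the balls that are maximal for inclusion. The union of the maximal balls is $P$. Define
$$F(R,v)=\max\{|x+v|^2:x\in\mathbb Z^d,\ |x|^2<R\}.$$
By symmetry, $B(p)\subseteq B(p+v)$ if and only if $F(q(p),v)<q(p+v)$.

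The method of Remy and Thiel [5] essentially tabulates $F$ and tries every vector $v$ of a test neighborhood. Hulin and Thiel [6] showed that this neighborhood tends to the set of all primitive vectors as the radius grows. The algorithm of [7] avoids $F$ by working with upper envelopes of paraboloids, and so can omit maximal balls that are covered by a union of other balls.

For each power of two $r\le n$, let $P_r=\{p:r^2\le q(p)<4r^2\}$. We treat these classes separately.

### 2.2 Tools

We use two algorithms from the literature. Both are deterministic.

**Integer minimization [8].** Let $C$ be a polytope given by $O(1)$ inequalities with integer coefficients of size $r^{O(1)}$, and let $f$ be convex. Then $f$ can be minimized on $C\cap\mathbb Z^d$ with $(\log r)^{O(1)}$ operations and evaluations of $f$ at points of $C\cap\mathbb Z^d$.

The theorem in [8] applies to any total preorder on the grid points of a ball such that $y\preceq z$ whenever $z\in y+\operatorname{cone}\{y-x:x\preceq y\}$. To get the form above, order the points of $C$ by $f$, followed by the other points in order of their largest constraint violation. Bisection also lets us list $C\cap\mathbb Z^d$ in time $(\log r)^{O(1)}$ per point.

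**Linear programming queries [9].** Put $J=\lceil d/2\rceil$ and fix $\gamma>0$. For $m\le s\le m^J$, a set of $m$ halfspaces of $\mathbb R^{d+1}$ can be preprocessed in time $O(s^{1+\gamma})$. A linear function can then be optimized over their intersection with $O(1)$ further halfspaces in time $ms^{-1/J}(\log 2m)^{O(1)}$.

We also use three standard facts on lattices of bounded rank [10].

- A lattice has a *reduced basis*, whose lengths are comparable to the successive minima and have product comparable to the determinant.
- If the lattice points of a symmetric convex body span the space, their number is $O(\text{volume}/\text{determinant})$.
- The integer points of a rational subspace and those of its orthogonal complement form lattices of equal determinant.

### 2.3 A Convex Formulation

**Proposition 1.** *Let $p\in P_r$ and $L=2(13dr)^{d-1}$. The function $g(v)=F(q(p),v)-q(p+v)$ extends to a convex function on $\mathbb R^d$. The point $p$ is outside the DMA if and only if $g(v)<0$ for some integer vector with $0<|v|_\infty\le L$.*

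**Proof.** For integer vectors $x,b$ with $|x|^2<q(p)$ and $p+b\in\bar P$, the function $s_{x,b}(w)=|b-w|^2-|x-w|^2$ is affine. Since $-g=\min s_{x,b}$, the function $g$ is convex.

It remains to shorten a vector $v$ with $g(v)<0$ and $|v|_\infty>L$. Put $Q=13dr$. By Dirichlet's theorem, there is an integer $1\le m\le Q^{d-1}$ such that $w=mv/|v|_\infty$ is within $\sqrt d/Q$ of a nonzero integer vector $v'$. Every $s_{x,b}$ is at least 1 at both $0$ and $v$, and $m/|v|_\infty\le1/2$. Hence
$$s_{x,b}(v')\ge\max\{1,(|b|^2-|x|^2)/2\}-2\sqrt d\,|b-x|/Q.$$
If $|b|\le4r$, the subtracted term is less than 1. Otherwise the maximum is at least $r|b-x|$. In both cases $s_{x,b}(v')>0$, so $g(v')<0$. □

Minimizing $g$ over the $2d$ polytopes $\{|v|_\infty\le L,\ \pm v_i\ge1\}$ therefore decides the status of $p$ with $(\log r)^{O(1)}$ evaluations of $F$.

## 3 ELIMINATION OF NONMAXIMAL BALLS

In continuous space, a nonmaximal ball is enlarged by moving its center in the direction $u=p-b(p)$. We replace this direction by an integer vector that behaves like $u$ on all short vectors. The idea of such a sign-preserving rounding is due to Frank and Tardos [11].

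**Proposition 2.** *There is $\delta=\delta(d)>0$ with the following property. Let $r$ be large and $\tau=1/\lceil r^\delta\rceil$. In total time $O(r^d)$, one can assign to every integer vector $u$ with $r\le|u|<2r$ a nonzero integer vector $v=v(u)$ such that, for some $M\ge\sqrt d/\tau$:*

1. *$|v-\tau u|\le\tau M/2$;*
2. *for each integer vector $y$ with $|y|\le M$, either $v\cdot y=0$, or $|u\cdot y|>M^2$ and $v\cdot y$ has the sign of $u\cdot y$.*

**Proof.** Put $M_0=1$ and $M_{i+1}=CM_i^{d+1}/\tau$, with $C$ a large constant. Let $E_0=\{0\}$. For $i\ge1$, let $E_i$ be spanned by the integer vectors $y$ with $|y|\le M_i$ and $|u\cdot y|\le M_i^2$. These spaces increase, so $E_i=E_{i+1}$ for some $i\le d$. Take the first such $i$ and set $M=M_{i+1}$.

Choose a basis of $E_i$ among its generators. Its Gram determinant is at least 1, so the dual basis has lengths at most $M_i^{d-1}$. Thus the projection of $u$ on $E_i$ has length $O(M_i^{d+1})$. The lattice $E_i^\perp\cap\mathbb Z^d$ has determinant at most $M_i^d$, and hence a basis with lengths $O(M_i^d)$. It therefore contains a vector $v$ satisfying 1.

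Let $|y|\le M$. If $|u\cdot y|\le M^2$, then $y\in E_{i+1}=E_i$ and $v\cdot y=0$. Otherwise $|(v-\tau u)\cdot y|<\tau|u\cdot y|$. This proves 2.

If $E_1=\{0\}$, we obtain $v$ by rounding $\tau u$. The remaining $u$ lie in $O(M_1^d)$ slabs of width $O(M_1^2)$. They can be listed and treated by exhaustive search in total time $r^{d-1}\tau^{-O(1)}$, with an exponent depending only on $d$. For small $\delta$, this is $O(r^d)$, and $M<r$ ensures $v\ne0$. □

**Definition 2 (Survivor).** *Let $p\in P_r$, $u=p-b(p)$ and $v=v(u)$. The point $p$ is discarded if $q(p+v)=|u+v|^2$. Otherwise it is a survivor.*

**Proposition 3.** *No discarded point belongs to the DMA, and $P_r$ has $O(n^dr^{-\delta})$ survivors.*

**Proof.** Write $b=b(p)$. A point $b+y$ lies in $B(p)$ exactly when $2u\cdot y>|y|^2$. In that case $v\cdot y\ge0$. For $|y|\le M$, this follows from property 2. For $|y|>M$, property 1 gives $v\cdot y\ge\tau|y|(|y|-M)/2$. Consequently $|b+y-p-v|<|u+v|$. If $p$ is discarded, this means $B(p)\subseteq B(p+v)$.

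If $p$ survives, some background point $b'=b+y$ is closer to $p+v$ than $b$ is, so
$$2u\cdot y\le|y|^2<2(u+v)\cdot y.$$
Property 2 forces $|y|>M\ge\sqrt d/\tau$. Property 1 then gives
$$|p-b'|^2-|p-b|^2<2v\cdot y\le2\tau|y|^2.\tag{1}$$

Shrink each Voronoi cell of $\bar P$ toward its site by the factor $1-20\tau$. We claim that the unit cube centered at $p$ misses all shrunken cells. Suppose it meets the one with site $b''$. For any $b^*\in\bar P$, the affine function $z\mapsto|z-b^*|^2-|z-b''|^2$ is at least $20\tau|b^*-b''|^2$ on that shrunken cell. Hence
$$|p-b^*|^2-|p-b''|^2\ge20\tau|b^*-b''|^2-\sqrt d\,|b^*-b''|.$$
For $b^*=b$, the left side is nonpositive, so $|b-b''|\le\sqrt d/(20\tau)\le|y|/20$. For $b^*=b'$, we then have $|b'-b''|\ge19|y|/20$, and the right side exceeds $2\tau|y|^2$. Since $|p-b''|\ge|p-b|$, this contradicts (1).

The cells of the sites outside $[-1,n]^d$ are unit cubes. The other cells thus tile a cube of volume $(n+2)^d$. Shrinking removes at most a fraction $20d\tau$ of this volume, and the removed part contains the unit cubes of all survivors. □

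**Corollary 1.** *The DMA has $O(n^dr^{-\delta})$ points $p$ with $q(p)\ge r^2$.*

**Proof.** Sum Proposition 3 over the classes. □

## 4 GRID POINTS IN THIN SPHERICAL SHELLS

A full table of $F$ is too large: already for $|v|\le r$ it has order $r^{d+2}$ entries. We will instead search for the farthest point locally. The search is expensive only near pieces of a shell that are unusually empty or unusually crowded. This section shows that such pieces are rare.

The proof uses the circle method. Variance bounds on the two-dimensional sphere, averaged over the radius, were obtained by Lutsko [12], but we need higher moments, uniformly in the thickness of the shell. Classifying caps by the lattices they generate is also used by Germain and Rydin Myerson [13].

### 4.1 Definitions

Fix a small $\gamma>0$, let $r$ be large, and let $h$ be a power of 4 comparable to $r^\gamma$. We write $X\lesssim Y$ for $X=O(h^CY)$, where the exponent $C$ depends only on $d$ and the implied constant may depend on $\gamma$. This notation absorbs logarithms. A quantity is *negligible* if it is $O(r^{-C})$ for every $C$. We write $e(t)=e^{2\pi it}$.

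Let $r^{1/(2d)}\le\rho\le r^{9/10}$ and $1/16\le D=O(r)$. Put
$$W=\rho^{d-1}D/r,\qquad A=\rho^{d+1}/r.\tag{2}$$
Up to constants, $W$ is the volume of a piece of diameter $\rho$ of a shell $t\le|x|^2<t+D$ of radius about $r$. Similarly, $A$ is the volume of a solid cap of diameter $\rho$.

Fix a smooth even function $\phi:\mathbb R\to[0,1]$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Define the smoothed count
$$S(c,t)=\sum_{x\in\mathbb Z^d}\phi\Big(\frac{|x|^2-t}{D}\Big)\prod_{i=1}^d\phi\Big(\frac{x_i-c_i}{\rho}\Big).$$
Let $I(c,t)$ be the corresponding integral over $\mathbb R^d$. For $r/2\le|c|\le4r$, we have $I=O(W)$, and $I$ is comparable to $W$ when $|t-|c|^2|\le r\rho/4$. Fourier inversion gives
$$S(c,t)=\int D\hat\phi(D\lambda)e(-\lambda t)\prod_{i=1}^d\vartheta(\lambda,c_i)\,d\lambda,\qquad \vartheta(\lambda,c)=\sum_{x\in\mathbb Z}\phi\Big(\frac{x-c}{\rho}\Big)e(\lambda x^2).$$

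Put $\lambda_0=\max\{\rho^{-2},1/(hr)\}$. Inserting $\phi(\lambda/\lambda_0)$ in this integral defines $S_0$. Inserting $\phi(\lambda/\mu)-\phi(2\lambda/\mu)$ defines $S_\mu$, for $\mu=2\lambda_0,4\lambda_0,\dots$ Up to a negligible error,
$$S=S_0+\sum_{\mu\le h/D}S_\mu.\tag{3}$$

### 4.2 Low Frequencies

**Proposition 4.** *Let $r/2\le|c|\le4r$. Suppose that no nonzero $z\in\mathbb Z^d$ satisfies $|z-2\lambda c|\le h/\rho$ with $|\lambda|\le2/\rho^2$. Then $S_0(c,t)-I(c,t)$ is negligible.*

**Proof.** Poisson summation writes $\prod_i\vartheta(\lambda,c_i)$ as a sum over $z\in\mathbb Z^d$ of integrals with phase $\lambda|x|^2-z\cdot x$ and with amplitude smooth at scale $\rho$. For $|\lambda|\le2\lambda_0$, integration by parts makes the sum over $z\ne0$ negligible. If $\lambda_0=\rho^{-2}$, this follows from the hypothesis. Otherwise it follows from $|2\lambda x|=O(1/h)$.

The term $z=0$ is negligible for $|\lambda|\ge\lambda_0$, because then $|\lambda|r\rho\ge r^{1/10}$. We may therefore remove the cutoff from this term, which leaves $I(c,t)$. □

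### 4.3 High Frequencies

**Proposition 5.** *Let $k=2$, or let $k$ be even with $4\le k\le d-1$. For $\lambda_0\le\mu\le h/D$,*
$$\int_{|c|\le4r}\int_{\mathbb R}S_\mu(c,t)^k\,dt\,dc\lesssim r^{d+1}\rho\,W^k\,\Pi_k,$$
*where $\Pi_2=W^{-1}+D^{1-d}$ and, for $k\ge4$,*
$$\Pi_k=W^{-k/2}+W^{1-k}+A^{-1}+D^{1-d}+\frac{\rho^2}{r^2}+r^{-d}\Big(\frac{r\rho}{D}\Big)^{k-1}.$$

**Proof.** Put $\kappa=k-1$. We will often use $\mu D\lesssim1$ and $\mu\lesssim1$.

*Reduction to one coordinate.* The function $S_\mu$ is real, so we may replace the restriction on $c$ by the weight $\prod_i\phi(c_i/4r)$. Integration in $t$ forces the $k$ frequencies to sum to zero. Let $\Omega$ be the set of $\lambda=(\lambda_1,\dots,\lambda_\kappa)$ such that $\lambda_1,\dots,\lambda_\kappa$ and $\lambda_k=-\sum_{i\le\kappa}\lambda_i$ all have modulus in $[\mu/2,2\mu]$. The moment is $O(D^k\int_\Omega|G|^d)$, where
$$G(\lambda)=\int_{\mathbb R}\phi(c/4r)\prod_{i=1}^k\vartheta(\lambda_i,c)\,dc.$$

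Expand the product with summation variables $x+y_1,\dots,x+y_\kappa,x$. The phase is $2x\,\lambda\cdot y+Q_\lambda(y)$, where $Q_\lambda(y)=\sum_{i\le\kappa}\lambda_iy_i^2$. The integral in $c$ vanishes unless $|y|_\infty\le4\rho$ and $x=O(r)$. Its $i$th derivative in $x$ is $O(\rho r^{-i})$. Poisson summation in $x$ gives $G=r\rho\,\Gamma$, with
$$\Gamma(\lambda)=\sum_{|y|_\infty\le4\rho}f(y,2\lambda\cdot y)\,e(Q_\lambda(y)).$$
Here $f$ is bounded, and $f(y,\omega)$ is negligible unless $\omega$ is within $h/r$ of an integer. It suffices to prove
$$\int_\Omega|\Gamma|^d\lesssim(W/D)^\kappa\,\Pi_k.$$
We say that a part of $\Omega$ *contributes* $X$ if its integral is $\lesssim(W/D)^\kappa X$.

*Classification of the frequencies.* Let $U=U(\lambda)$ be the set of $y\in\mathbb Z^\kappa$ with $|y|_\infty\le4\rho$ such that $2\lambda\cdot y$ is within $h/r$ of an integer $m(y)$. Then $|\Gamma|\lesssim|U|$. Let $Y$ be the span of $U$, with dimension $j$ and codimension $s=\kappa-j$. Write $\lambda=\lambda'+\lambda''$ with $\lambda'\in Y$ and $\lambda''\in Y^\perp$.

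Let $H$ be the determinant of $Y\cap\mathbb Z^\kappa$. For $j\ge1$, choose a reduced basis $g_1,\dots,g_j$, with lengths $\ell_1\le\dots\le\ell_j=\ell=O(\rho)$, and put $H'=H/\ell$. The number of subspaces with $\ell$ and $H'$ in given dyadic ranges is
$$\lesssim\ell^{s+1}H'^{\,\kappa+1}.\tag{4}$$
Indeed, there are $\lesssim H'^{\,\kappa}$ choices of $g_1,\dots,g_{j-1}$ and $O(\ell^\kappa)$ vectors of length $O(\ell)$. Adding combinations of the earlier vectors to $g_j$ shows that $\gtrsim\ell^{j-1}/H'$ of these vectors give the same $Y$. In particular, (4) implies $\sum_YH^{-d}\lesssim1$.

If $m$ is not the restriction of a linear form, the vectors $(y,m(y))$ span $Y\times\mathbb R$. The volume bound then gives $|U|\lesssim\rho^j/r$.

Otherwise $m(y)=\alpha\cdot y$ for a rational $\alpha\in Y$. Let $\nu$ be the least common denominator of the numbers $\alpha\cdot g_i$, and put $\beta=2\lambda'-\alpha$. The set $U$ lies in a sublattice of index $\nu$ and in the slab $|\beta\cdot y|\le h/r$. Therefore
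$$|U|\lesssim\frac{\rho^j}{\nu H(1+r\rho|\beta|)}.\tag{5}$$
Since $j<d$, integrating (5) shows that a fixed pair $(Y,\alpha)$ contributes
$$(\mu D/W)^s(\nu H)^{-d}.\tag{6}$$

*Case 1: $j=0$, or $m$ is not linear, or $\nu|\beta|\ell\ge1/2$.* Here $|U|\lesssim1+\rho^\kappa/r$. As $\Omega$ has volume $O(\mu^\kappa)$, the contribution is
$$W^{-\kappa}\big(1+(\rho^\kappa/r)^d\big)=W^{-\kappa}+r^{-d}(r\rho/D)^\kappa.\tag{7}$$
For $k=2$, this is at most $2/W$.

*Case 2: Case 1 fails and $\alpha\ne0$.* The integer $\nu\alpha\cdot g_i$ is within $1/2$ of $2\nu\lambda\cdot g_i$, so it is $O(\nu\mu\ell_i)$. For a given $\nu\lesssim\rho^j$, there are thus $O(\prod_i(1+\nu\mu\ell_i))$ choices of $\alpha$. There are none unless $\nu\mu\ell\gtrsim1$. It follows that
$$\sum_\alpha\nu^{-d}\lesssim\begin{cases}(\mu\ell)^{d-1}&\text{if }\mu\ell\le1,\\ \mu\ell H'&\text{if }\mu\ell>1.\end{cases}$$
Multiply by $H^{-d}$ and by (4). The powers of $H'$ are bounded, because either $\kappa+2\le d$, or $k=2$ and $H'=1$. The two ranges give $\mu^{d-1}\ell^s$ and $\mu\ell^{s+2-d}$, respectively. Both are at most $\mu^{d-1-s}$, as $s\le d-2$.

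By (6), the contribution is $W^{-s}D^{-(d-1-s)}$. For $W\le1$, this is $O(W^{-\kappa})$. For $W\ge1$, it is at most $W^{1-d}+D^{1-d}\le\Pi_k$.

*Case 3: Case 1 fails and $\alpha=0$.* If $k=2$, then (5) gives $|U|\lesssim1/(r\mu)\lesssim1$, and we conclude as in Case 1. Let $k\ge4$. By (6), the contribution of codimension $s$ is $W^{-s}$, which suffices if $W\le1$ or $s\ge k/2$. So assume $W\ge1$ and $s<k/2$.

Let $c_0$ be a small constant. Restricting the integral of (5) to $|\lambda'|\ge c_0\mu$ gains a factor $(r\rho\mu)^{j-d}\le\rho^2/r^2$, which suffices. We may thus assume $|\lambda'|<c_0\mu$. This implies $s\ge1$. In this last range, we use the oscillation of $Q_\lambda$.

The vectors $\tilde y=(y_1+t,\dots,y_\kappa+t,t)$, with $y\in Y$ and $t\in\mathbb R$, form a subspace of $\mathbb R^k$ of dimension $k-s>k/2$. At least $k/2$ of the $\lambda_i$ have the same sign, so some nonzero $\tilde y$ is supported on their indices. For this vector,
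$$\tfrac\mu2|\tilde y|^2\le\Big|\sum_{i\le k}\lambda_i\tilde y_i^2\Big|=|Q_{\lambda''}(y)+Q_{\lambda'}(y)+2t\lambda'\cdot y|.$$
The last two terms are $O(c_0\mu|\tilde y|^2)$, so $Q_{\lambda''}$ does not vanish identically on $Y$. By linearity and polarization, $Q_\xi(g)\ne0$ for some vector $\xi$ of a reduced basis of $Y^\perp\cap\mathbb Z^\kappa$ and some $g$ of the form $g_i$ or $g_i+g_{i'}$. These satisfy $|\xi|=O(H)$ and $|g|=O(\ell)$.

Fix $Y$ and $\lambda'$. In the present case, the set $U$ and the coefficients $f(y,2\lambda\cdot y)$ for $y\in U$ do not depend on $\lambda''$. Let $\Gamma_U$ be the sum restricted to $U$, viewed as a function of $\lambda''$ on a ball of radius $O(\mu)$. Integrate $|\Gamma_U|^4$ along lines parallel to $\xi$, against a majorant whose Fourier transform is supported in $[-1/\mu,1/\mu]$. This gives $\int|\Gamma_U|^4d\lambda''\lesssim\mu^sE$, where $E$ counts the quadruples in $U^4$ with
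$$|Q_\xi(y^1)+Q_\xi(y^2)-Q_\xi(y^3)-Q_\xi(y^4)|\le|\xi|/\mu.$$

The set $U$ meets $O(\rho^{j-1}\ell/H)$ classes modulo $\mathbb Zg$. Indeed, each such class contains $\gtrsim\rho/\ell$ of the $O(\rho^j/H)$ points of $Y\cap\mathbb Z^\kappa$ of length $O(\rho)$. Fix $y^3$, $y^4$, the classes of $y^1$ and $y^2$, and the integer inside the absolute value. We get an integer equation
$$Q_\xi(g)(t_1^2+t_2^2)+B_1t_1+B_2t_2=B_0.$$
After completing the squares, its solutions give distinct representations of an integer of size $r^{O(1)}$ as a sum of two squares. By the divisor bound, there are $\lesssim1$ of them. Hence
$$E\lesssim|U|^2(\rho^{j-1}\ell/H)^2H/\mu.$$

Bound the other $d-4$ factors of $|\Gamma|^d$ by $|U|$, and integrate in $\lambda'$ using (5). The integral converges because $j\le d-3$. Thus $Y$ contributes
$$(\mu D/W)^s\,\frac{H^{1-d}\ell^2}{\mu\rho^2}.$$
By (4), the sum of $H^{1-d}\ell^2$ over a dyadic range is $\lesssim\ell^{s+4-d}H'^{\,\kappa+2-d}\lesssim1$, since $s\le(d-3)/2$ and $d\ge5$. Finally, $s\ge1$ and $\mu D/W\lesssim1$, so the total contribution is $D/(W\rho^2)=1/A$. □

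## 5 EXACT MEDIAL AXIS EXTRACTION

A *query* asks for $F(R,v)$, where $R$ is an integer with $r^2\le R<4r^2$ and $0<|v|_\infty\le L$. Fix $\eta>0$. The parameter $\gamma$ will be small in terms of $\eta$ and $d$.

### 5.1 Localization of the Farthest Point

Put $c_v=\sqrt R\,v/|v|$ and $\varepsilon_v=|v|/(|v|+\sqrt R)\ge1/(3r)$. Expanding the squares gives
$$(1-\varepsilon_v)\big((\sqrt R+|v|)^2-|x+v|^2\big)=(R-|x|^2)+\varepsilon_v|x-c_v|^2.\tag{8}$$
Call this quantity the *loss* of $x$. A query seeks the least loss of an *admissible* point, that is, a grid point with $|x|^2<R$.

**Definition 3 (Levels and cells).** *A level is a pair $\varepsilon\in\{h^{-1},h^{-2},\dots\}$, $D\in\{1,h,h^2,\dots\}$. Put $\rho=\sqrt{D/\varepsilon}$ and define $W,A$ by (2). A cell of this level is a class of grid points with $r/2\le|x|\le3r$ that share $\lfloor x/\rho\rfloor$ and $\lfloor|x|^2/D\rfloor$.*

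A query takes the value $\varepsilon$ with $\varepsilon<\varepsilon_v\le h\varepsilon$ and tries $D=1,h,h^2,\dots$ in turn. At each level it proceeds as follows:

1. It *visits* the $\lesssim1$ cells whose cube is within $\sqrt h\rho$ of $c_v$ and whose interval of squared norms meets $[R-hD,R)$.
2. It *requests* from each of them the maximum of $|x+v|^2$ over the admissible points of the cell.
3. It stops if the best answer has loss less than $hD$.

**Proposition 6.** *This procedure returns $F(R,v)$. At every level it reaches, all admissible points have loss at least $D$. Moreover, $D=O(r)$ and $\rho\le r^{9/10}$.*

**Proof.** We first bound the least loss. Take an admissible $x$ within $O(1)$ of $c_v$. The pigeonhole principle in two coordinates gives a nonzero integer vector $g$ with $|g|=O(r^{1/4})$ and $0\le x\cdot g=O(r^{3/4})$. Let $t\ge0$ be the last integer for which $x+tg$ is admissible. Then $t|g|=O(\sqrt r)$ and
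$$R-|x+tg|^2\le2x\cdot g+(2t+1)|g|^2=O(r^{3/4}).$$
So the least loss is $O(r^{3/4}+\varepsilon_vr)$.

Losses are at least 1. If the least loss is below $hD$, then (8) places an optimal point in a visited cell, and the procedure stops with the correct answer. By induction, the least loss is at least $D$ at every level reached. This gives $D=O(r)$ and $\rho^2=O(hr^{7/4})$. □

Only $O(1)$ levels can therefore occur. For each one, we radix sort the grid points by $(\lfloor x/\rho\rfloor,|x|^2)$ in time $O(r^d)$. Each cell is then an interval of the sorted list, found by binary search.

### 5.2 Answering the Requests

Let $N=N(\mathcal C)$ be the number of points of a cell $\mathcal C$. If $N\le r^\eta$, we scan the cell at each request. Otherwise the cell is *heavy*.

Choose $x_{\mathcal C}\in\mathcal C$. Since $D\le\rho^2$, the cell lies in the polytope
$$\hat{\mathcal C}=x_{\mathcal C}+\{y:|y|_\infty\le\rho,\ |y\cdot x_{\mathcal C}|\le d\rho^2\}.$$
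Let $M=M(\mathcal C)\ge N$ be the number of grid points of $\hat{\mathcal C}$. Let $T(\mathcal C)$ be the number of distinct vectors $v$ that visit $\mathcal C$. Put $K=\max\{1,J-1\}$ and $\theta=(d-1)/(d+1)$, so that $1-1/J\le\theta$.

**Proposition 7.** *The requests to a heavy cell can be answered in time $\lesssim r^\eta$ each, plus a total overhead*
$$\lesssim\min\{N(N/r^\eta)^K,\ NM^\theta,\ NT(\mathcal C)\}.\tag{9}$$

**Proof.** The admissible points form a prefix of the cell. In a balanced tree on the cell, each prefix is a union of $O(\log N)$ nodes. For a node $X$ with $m$ points, we need
$$f_X(v)=\max_{x\in X}(|x|^2+2x\cdot v).$$
This is a linear programming query on the epigraph of $f_X$, an intersection of $m$ halfspaces of $\mathbb R^{d+1}$. We give one method for each term of (9).

(a) Split each node into at most $\lceil r^\eta\rceil$ groups of nearly equal size. Preprocess each group for polylogarithmic query time. The total cost is $\lesssim N(N/r^\eta)^{J-1}$.

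(b) List the grid points of $\hat{\mathcal C}$, stopping after $N^J$ of them. This costs $\lesssim\min\{M,N^J\}\le NM^{1-1/J}$. A node with $m^J\le M$ is preprocessed for polylogarithmic query time, at cost $\lesssim m^J\le mM^{1-1/J}$. For any other node, tabulate the concave function
$$H_X(x)=\min_{w\in[-L,L]^d}\big(f_X(w)-2x\cdot w\big)$$
at the $M$ grid points of $\hat{\mathcal C}$. With $s=(mM)^{J/(J+1)}\in[m,m^J]$, the preprocessing and the $M$ linear programs cost $\lesssim s\le mM^{1-1/J}$.

For a query vector $v$, we have $H_X(x)+2x\cdot v\le f_X(v)$ everywhere, and $H_X(x)\ge|x|^2$ on $X$. Thus $f_X(v)$ is the maximum of $H_X(x)+2x\cdot v$ over $\hat{\mathcal C}\cap\mathbb Z^d$. Integer minimization finds it from the table in polylogarithmic time.

(c) When a vector $v$ first visits the cell, compute and store all prefix maxima of $|x+v|^2$.

We start the three methods at the first request and interleave their steps. A request ends when one method answers it. Unfinished constructions are suspended and resumed when next needed. The total time is then within a constant factor of that of the best method. □

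### 5.3 Computational Cost

Fix a level. Let $Z(\mathcal C)$ count the nonzero $z\in\mathbb Z^d$ with
$$|z|\le h^3r/\rho^2,\qquad\operatorname{dist}(z,\mathbb Rx_{\mathcal C})\le h^3/\rho.$$
A cell is *flat* if $Z(\mathcal C)>0$. Flat caps play a similar role in Bárány and Larman's analysis of the integer hull of a ball [14]. Let $\mathcal H$ be the family of visited cells that are heavy and not flat. Put $T=D^d/A$.

**Proposition 8.** *The following estimates hold:*

1. *$M(\mathcal C)\lesssim A(1+Z(\mathcal C))$;*
2. *$\sum_{\mathcal C}N(\mathcal C)Z(\mathcal C)\lesssim r^d/A$;*
3. *$\sum_{\mathcal C\in\mathcal H}\max\{N(\mathcal C),W\}^k\lesssim r^dW^{k-1}\Pi_k$, for $k$ as in Proposition 5;*
4. *if $\varepsilon\le h^{-2}$, then $\sum_{\mathcal C}N(\mathcal C)T(\mathcal C)^2\lesssim r^d(T+T^2)$.*

**Proof.** 1. The polytope $\hat{\mathcal C}$ lies in a box with one side $O(\rho^2/r)$, parallel to $x_{\mathcal C}$, and the other sides $O(\rho)$. Majorize this box by a product of Fejér kernels. The Fourier transform is $O(A)$ and is supported in a dual box, whose nonzero grid points are counted by $Z(\mathcal C)$. Poisson summation gives the bound.

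2. The cells that count a given $z$ lie within distance $\lesssim r/(\rho|z|)$ of the line $\mathbb Rz$, since $r/(\rho|z|)\gtrsim\rho$. They contain $\lesssim r^d(\rho|z|)^{1-d}$ points. Summing over $|z|\lesssim r/\rho^2$ gives $r^d/A$.

3. If $\mathcal H$ is nonempty, estimate 1 gives $A\gtrsim r^\eta$, so $\rho\ge r^{1/(d+1)}$. We apply Section 4 with $\rho'=\rho/h$ and $D'=D/16$. This changes $W$ and $\Pi_k$ only by factors $h^{O(1)}$. Since $\mathcal C\in\mathcal H$ is not flat, Proposition 4 applies at every $c$ within $O(\sqrt h\rho)$ of $x_{\mathcal C}$.

We claim that $|S-I|\gtrsim\max\{N,W\}$ on a set of such pairs $(c,t)$ of measure $\gtrsim\rho^dD$, on which $|t-|x_{\mathcal C}|^2|\lesssim D$.

Suppose first that $N\ge h^CW$, with $C$ large. Cut the cell by cubes of side $\rho'/2$ and by intervals of squared norms of length $D'/2$. One piece has $\gtrsim N$ points. Near that piece, $S\gtrsim N$ and $I=O(W)$, which proves the claim.

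Otherwise, take a query that visited $\mathcal C$, and let $|c-c_v|\le\rho'/40$ and $|t-R+D/4|\le D/16$. Any point counted by $S(c,t)$ would be admissible with loss less than $D$. By Proposition 6, $S(c,t)=0$. As $I(c,t)\gtrsim W$, the claim follows again.

Each pair $(c,t)$ is used by $\lesssim1$ cells. By (3) and Propositions 4 and 5,
$$\rho^dD\sum_{\mathcal H}\max\{N,W\}^k\lesssim r^{d+1}\rho W^k\Pi_k,$$
which is the required bound.

4. Put $V=\varepsilon r$. The vectors of this level satisfy $V\le|v|\lesssim V$. If $v$ and $v'$ visit a common cell, their angle is $\lesssim\rho/r$. Their common cells contain $\lesssim r\rho^{d-1}$ points in total.

To count such pairs, assume that $v_1$ is a coordinate of $v$ of largest modulus. Fix $v_1,v_1'$, with greatest common divisor $g$. For each $i>1$, the number $v_1v_i'-v_1'v_i$ is a multiple of $g$ of size $\lesssim V^2\rho/r$. Each value arises from $\lesssim g$ pairs $(v_i,v_i')$. The number of pairs $(v,v')$ is therefore
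$$\lesssim\sum_{v_1,v_1'}(g+V^2\rho/r)^{d-1}\lesssim V^d+V^{2d}(\rho/r)^{d-1}.$$
Multiply by $r\rho^{d-1}$ and use $T=V^d(\rho/r)^{d-1}$. □

**Proposition 9.** *For every fixed $\eta>0$, any sequence of $m$ queries can be answered online in total time $O(r^d+mr^{2\eta})$.*

**Proof.** Choose $\sigma>0$ small in terms of $\eta$ and $d$, and then $\gamma$ small in terms of $\sigma$ and $d$. Apart from sorting and the overheads (9), a query costs $\lesssim r^\eta$, which is $O(r^{2\eta})$. It suffices to show that the overheads at each level total $\lesssim r^{d-\sigma/2}$.

*Flat cells.* A heavy cell has $M>r^\eta$. By estimates 1 and 2, the flat heavy cells cost
$$\sum NM^\theta\le r^{-\eta(1-\theta)}\sum NM\lesssim r^{d-\eta(1-\theta)}.$$

It remains to treat $\mathcal H$. We may assume $A\ge r^{\eta/2}$, and we have $M\lesssim A$ on $\mathcal H$. Estimate 3 is available for $k=2$ and for $k=2K\ge K+1$.

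*The case $W\le1$.* Here $\rho^{d-1}\le r$, so the identity in (7) shows that $W^{2K-1}\Pi_{2K}\lesssim1$. Thus $\sum_{\mathcal H}N^{K+1}\lesssim r^d$, and method (a) costs $\lesssim r^{d-\eta K}$.

*The case $W\ge1$.* Estimate 3 gives $\sum_{\mathcal H}N^i\lesssim r^dW^{i-1}\Pi_k$ for $1\le i\le k$. After division by $r^d$, the costs of the three methods are bounded, in the sense of $\lesssim$, by
$$\text{(a) } r^{-\eta K}W^K\Pi_{2K},\qquad\text{(b) } A^\theta\,\Pi_k,\qquad\text{(c) } \big(\Pi_k(T+T^2)\big)^{1/2}.$$
The last bound follows from estimate 4 by Cauchy–Schwarz and requires $\varepsilon\le h^{-2}$.

Let $\alpha,\beta,a,w,t$ be the logarithms to base $r$ of $\rho,D,A,W,T$. Then
$$a=(d+1)\alpha-1\ge\frac\eta2,\qquad w=\theta a+\beta-\frac2{d+1}\ge0,\qquad t=d\beta-a.$$
Each of the following conditions is sufficient.

- **(i)** $\Pi_{2K}\lesssim W^{-K}$. Then (a) succeeds.
- **(ii)** $\Pi_k\lesssim r^{-\theta a-\sigma}$. Then (b) succeeds.
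- **(iii)** $\Pi_k\lesssim D^{1-d}$. If $(d-1)\beta\ge\theta a+\sigma$, then (ii) holds. Otherwise $(d+1)\beta<a+3\sigma$. This gives $\beta<\alpha$, so $\varepsilon\le1/\rho\le h^{-2}$. It also gives $\Pi_k(T+T^2)\lesssim r^{\beta-a}+r^{(d+1)\beta-2a}\lesssim r^{-a/2}$, so (c) succeeds.

For $d\le4$, we have $K=1$, and $\Pi_2=W^{-1}+D^{1-d}$ satisfies (i) or (iii).

Let $d\ge5$. If neither (ii) nor (iii) settles the level with $k=2$, then $\Pi_2\lesssim1/W$ and $w<\theta a+\sigma$. The latter says
$$\beta<\frac2{d+1}+\sigma.\tag{10}$$
Now $\varepsilon=r^{w-a}\le r^{-\sigma}\le h^{-2}$, so (c) succeeds if $\max\{t,2t\}\le w-\sigma$. Otherwise $2t>w-2\sigma$, that is,
$$(3d+1)\alpha<(2d-1)\beta+3+2\sigma.\tag{11}$$
Substituting (11), and then (10), yields
$$(d+1)\alpha<\frac{7d+1}{3d+1}+O(\sigma),$$
$$(2d-3)\alpha-(d-2)\beta<\frac{(d^2-3d+5)\beta+6d-9}{3d+1}+O(\sigma)<\frac{8d^2-9d+1}{(d+1)(3d+1)}+O(\sigma).$$
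Both final fractions are strictly less than $8/3$, and $8/3\le2+\theta$ for $d\ge5$. For small $\sigma$, both left sides are thus at most $2+\theta-\sigma$. Equivalently,
$$\rho^2/r^2\le r^{-\theta a-\sigma},\qquad r^{-2}(\rho/D)^{d-2}\le r^{-\theta a-\sigma}.$$
Since $2K-1\le d-2$ and $r\rho\ge D$, these inequalities bound the last two terms of $\Pi_{2K}$. We also have $1/A\le r^{-\theta a-\sigma}$ and $W^{1-2K}\le W^{-K}$. Hence
$$\Pi_{2K}\lesssim W^{-K}+r^{-\theta a-\sigma}+D^{1-d},$$
and one of (i), (ii), (iii) holds with $k=2K$. □

### 5.4 Optimal Extraction Algorithm

**Theorem 1.** *Fix $d\ge2$. There is a deterministic algorithm that, given any binary shape in an image with $n^d$ grid points, computes its entire discrete medial axis, with the associated squared radii, in time and space $O(n^d)$. This bound includes the construction of all tables.*

**Proof.** Compute $q$ and $b$, and distribute the points among the classes $P_r$. If $r$ is below a sufficiently large constant, Proposition 1 decides each point of $P_r$ in constant time by exhaustive search. For each other class, proceed as follows:

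1. Build the table $u\mapsto v(u)$ of Proposition 2.
2. Apply the constant time test of Definition 2 to each point.
3. Decide each survivor by Proposition 1 and integer minimization. Evaluate $F$ by Proposition 9, with $\eta=\delta/4$.

By Propositions 1 and 3, the output is exactly the DMA. The class $P_r$ costs
$$O\big(|P_r|+r^d+n^dr^{-\delta/2}(\log r)^{O(1)}\big).$$
The sum over the powers of two $r\le n$ is $O(n^d)$. The space used is bounded in the same way. □

## 6 DISCUSSION

The time bound is optimal. The maximal balls determine the shape, so any correct algorithm must read every grid point. The proof also covers images of size $n_1\times\dots\times n_d$ in time $O(n_1\cdots n_d)$. In that case $r\le\min_in_i$, and the volume in Proposition 3 becomes $\prod_i(n_i+2)$.

Theorem 1 computes all maximal balls. Selecting the fewest of them that cover the shape is a different problem, which is NP-hard already in the plane [15].

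The result is asymptotic. The exponent $\delta$ supplied by Proposition 2 is very small, and the constants grow rapidly with $d$. We have not implemented the algorithm and do not claim that it competes with [5] or [7] on images of ordinary size.

## 7 CONCLUSION

We have shown that, in every fixed dimension, the exact discrete Euclidean medial axis has the same linear complexity as the distance transformation. Few large balls survive a single test, and each survivor is decided by a convex integer program. The farthest point queries needed by these programs require only linear total preprocessing.

Two questions remain open: the best exponent $\delta$ in Corollary 1, and whether a linear time exact algorithm can be made as simple as the separable ones.

## REFERENCES

[1] H. Blum, "A transformation for extracting new descriptors of shape," in *Models for the Perception of Speech and Visual Form*, MIT Press, 1967, pp. 362–380.

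[2] C. R. Maurer, R. Qi, and V. Raghavan, "A linear time algorithm for computing exact Euclidean distance transforms of binary images in arbitrary dimensions," *IEEE Trans. Pattern Anal. Mach. Intell.*, vol. 25, 2003.

[3] W. H. Hesselink and J. B. T. M. Roerdink, "Euclidean skeletons of digital image and volume data in linear time by the integer medial axis transform," *IEEE Trans. Pattern Anal. Mach. Intell.*, vol. 30, pp. 2204–2217, 2008.

[4] Y. Ge and J. M. Fitzpatrick, "Extraction of maximal inscribed disks from discrete Euclidean distance maps," *Proc. CVPR*, 1996.

[5] E. Remy and E. Thiel, "Exact medial axis with Euclidean distance," *Image Vision Comput.*, vol. 23, 2005.

[6] J. Hulin and E. Thiel, "Visible vectors and discrete Euclidean medial axis," *Discrete Comput. Geom.*, vol. 42, 2009.

[7] D. Coeurjolly and A. Montanvert, "Optimal separable algorithms to compute the reverse Euclidean distance transformation and discrete medial axis in arbitrary dimension," *IEEE Trans. Pattern Anal. Mach. Intell.*, vol. 29, 2007. arXiv:0705.3343.

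[8] S. I. Veselov, D. V. Gribanov, N. Yu. Zolotykh, and A. Yu. Chirkov, "A polynomial algorithm for minimizing discrete convic functions in fixed dimension," *Discrete Appl. Math.*, 2020. arXiv:2011.00598.

[9] J. Matoušek, "Linear optimization queries," *J. Algorithms*, vol. 14, pp. 432–448, 1993.

[10] P. M. Gruber and C. G. Lekkerkerker, *Geometry of Numbers*, 2nd ed., North-Holland, 1987.

[11] A. Frank and É. Tardos, "An application of simultaneous Diophantine approximation in combinatorial optimization," *Combinatorica*, vol. 7, pp. 49–65, 1987.

[12] C. Lutsko, "Average variance bounds for integer points on the sphere," arXiv:2402.12822.

[13] P. Germain and S. L. Rydin Myerson, "Bounds for spectral projectors on tori," arXiv:2104.13274.

[14] I. Bárány and D. G. Larman, "The convex hull of the integer points in a large ball," *Math. Ann.*, vol. 312, pp. 167–181, 1998.

[15] D. Coeurjolly, J. Hulin, and I. Sivignon, "Finding a minimum medial axis of a discrete shape is NP-hard," *Theoret. Comput. Sci.*, vol. 406, 2008.
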